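\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathcal R}
\newcommand{\w}{\mathrm w}
\newcommand{\cc}{\mathbf c}
\newcommand{\E}{\mathbb E}
\newcommand{\lt}{\rightsquigarrow}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\stat}{stat}
\DeclareMathOperator{\Var}{Var}

\title[Mahonian maj-inv statistics]{Interval orders and the complete classification of mahonian maj-inv statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A maj-inv statistic is the sum $\maj'_U+\inv'_V$ of a graphical major index and a graphical inversion number. We show that Kasraoui's list of the mahonian ones is incomplete, and we complete it: $U$ is an interval order, and $V$ orients its incomparability graph along a perfect elimination ordering. More generally, we find all triples of relations for which $\maj'_U+\inv'_V$ is equidistributed with $\inv'_T$, and we prove that words of length at most four decide this. We also extend Kasraoui's equidistribution theorem to a single rearrangement class.
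\end{abstract}

\maketitle

\noindent{\bf MR Subject Classifications}: Primary 05A05, 05A15; Secondary 05A30, 05C20, 06A07.

\section{Introduction and main results}

\subsection{Introduction}
Let $X=[r]=\{1,\dots,r\}$. For $\cc=(c(1),\dots,c(r))$, the \emph{rearrangement class} $\R(\cc)$ consists of the words with $c(x)$ copies of each letter $x$. Their length is $n=|\cc|=\sum_x c(x)$. To a relation $U\subseteq X\times X$, Foata and Zeilberger \cite{FZ} attach two statistics of a word $\w=x_1\cdots x_n$:
\[
\inv'_U(\w)=\sum_{i<j}\chi(x_iUx_j),\qquad
\maj'_U(\w)=\sum_{i=1}^{n-1}i\,\chi(x_iUx_{i+1}).
\]
Here $\chi$ is $1$ on true statements and $0$ on false ones. The order $>$ gives the classical statistics $\inv$ and $\maj$. By a theorem of MacMahon \cite{Mac}, both have on $\R(\cc)$ the generating function
\[
{n\brack c(1),\dots,c(r)}_q=\frac{(q)_n}{(q)_{c(1)}\cdots(q)_{c(r)}},\qquad (q)_n=\prod_{i=1}^n(1-q^i).
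\]
A statistic with this distribution on every class is called \emph{mahonian}.

Foata and Zeilberger determined when $\maj'_U$ and $\inv'_U$ are equidistributed on every class, and Grady and Poznanovi\'c \cite{GP} did so for one given class. Kasraoui \cite{K} introduced the \emph{maj-inv statistics}
\[
\stat_{U,V}=\maj'_U+\inv'_V,
\]
which include the $k$-major index of Rawlings \cite{Raw}. Call $x\to y$ an \emph{arc} of a relation $S$ if $xSy$ holds and $ySx$ does not. Then $S$ is a \emph{$\kappa$-extension} of $U$ if $U\subseteq S$ and $x\to z$ is an arc of $S$ whenever $(x,y)\in U$ and $(z,y)\notin U$. Kasraoui's key result is the following.

\medskip
\noindent\textbf{Theorem A} (\cite[Theorem 1.6]{K}). \emph{The statistics $\stat_{U,S\setminus U}$ and $\inv'_S$ are equidistributed on every class if and only if $S$ is a $\kappa$-extension of $U$.}
\medskip

From it he deduces that the mahonian maj-inv statistics are exactly the $\stat_{U,S\setminus U}$ in which $S$ is a total order and a $\kappa$-extension of $U$ \cite[Theorems 1.8 and 1.9]{K}. There are $r!^2$ of these. They appear in the theory of chromatic quasisymmetric functions \cite{SW,DRS}. Li and Zheng \cite{LZ}, who quote this classification, have recently classified their joint distributions with the number of $U$-descents.

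The list is however incomplete. Take
\begin{equation}\label{eq:ex}
U=\{(1,2)\},\qquad V=\{(2,3),(3,1)\}.
\end{equation}
On $123,132,213,231,312,321$ the statistic $\stat_{U,V}$ takes the values $2,0,1,2,3,1$, and we shall see that it is mahonian on all words. Its values on words of length two determine $U\cup V$, which is a directed triangle. So it is not on the list. The faulty step is the transitivity of $U\cup V$ in \cite[Lemma 4.2]{K}, whose proof is left to the reader. Theorem~A is not affected, and the listed statistics are mahonian.

The example shows that $\stat_{U,V}$ can be distributed like $\inv'_T$ without being distributed like $\inv'_{U\cup V}$. We therefore ask: \emph{for which three relations $U,V,T$ are $\stat_{U,V}$ and $\inv'_T$ equidistributed on every class?} We answer this with no assumption on the relations.

\subsection{Main results}
The \emph{incomparability graph} of a strict partial order joins the distinct letters that are incomparable. An ordering of the vertices of a graph is a \emph{perfect elimination ordering} if the later neighbours of each vertex are pairwise adjacent. An \emph{interval order} is an order that can be represented by closed real intervals, $xUy$ meaning that the interval of $x$ lies wholly to the left of that of $y$.

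\begin{thm}[Classification of mahonian maj-inv statistics]\label{thm:mah}
The statistic $\stat_{U,V}$ is mahonian if and only if $U$ is a strict partial order and its incomparability graph has a perfect elimination ordering for which
\[
V=\{(x,y): x \text{ and } y \text{ are adjacent and } x \text{ precedes } y\}.
\]
The orders $U$ that occur are exactly the interval orders. Different pairs $(U,V)$ of this kind give different statistics.
\end{thm}

Kasraoui's list is the case in which $U\cup V$ is transitive. The pair \eqref{eq:ex} comes from the ordering $2,3,1$.

The general answer needs some more vocabulary. Two distinct letters not joined by an arc form a \emph{tie}. If $U\cap V=\emptyset$ and $S=U\cup V$, an arc $x\to y$ of $S$ is a \emph{$U$-arc} if $xUy$, and a \emph{$V$-arc} if $xVy$. We call $U$ \emph{flat} on $B\subseteq X$ if, for $x,y\in B$, the truth of $xUy$ depends on $y$ only.

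\begin{defn}\label{def:elim}
Let $U\cap V=\emptyset$. An ordered partition $(B_1,\dots,B_k)$ of $X$ is an \emph{elimination partition} of $(U,V)$ if the following hold for each $i$.
\begin{itemize}
\item[(E1)] $U$ is flat on $B_i$.
\item[(E2)] Each letter $y$ of a later block is of one of two kinds. Either $x\to y$ is a $V$-arc for all $x\in B_i$, or every $x\in B_i$ is joined to $y$ by a $U$-arc, in one direction or the other.
\item[(E3)] No letters $y,y'$ of the first kind, equal or not, satisfy $yUy'$.
\end{itemize}
We then write $S^*$ for the union of the sets $(U\cup V)\cap(B_i\times B_i)$ and of the sets $B_i\times B_j$ with $i<j$.
\end{defn}

A set $M$ is a \emph{module} of a relation if each letter outside $M$ sends arcs to all of $M$, or receives arcs from all of $M$, or is tied with all of $M$. Two relations $S,T$ are \emph{similar} if
\begin{equation}\label{eq:sym}
\chi(xSy)+\chi(ySx)=\chi(xTy)+\chi(yTx)\qquad(x,y\in X)
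\end{equation}
and the arcs of $T$ are obtained from those of $S$ by repeatedly reversing all the arcs inside a module.

\begin{thm}\label{thm:main}
For any relations $U,V,T$ on $X$, the following are equivalent.
\begin{itemize}
\item[(i)] $\stat_{U,V}$ and $\inv'_T$ are equidistributed on every class.
\item[(ii)] They are equidistributed on every class with $|\cc|\le4$.
\item[(iii)] $U\cap V=\emptyset$, $U$ is transitive, and $(U,V)$ has an elimination partition $(B_1,\dots,B_k)$ for which $S^*$ is similar to $T$.
\end{itemize}
In that case, with $\cc_i$ the restriction of $\cc$ to $B_i$,
\begin{equation}\label{eq:prod}
\sum_{\w\in\R(\cc)}q^{\stat_{U,V}(\w)}={n\brack |\cc_1|,\dots,|\cc_k|}_q\ \prod_{i=1}^k\ \sum_{\w\in\R(\cc_i)}q^{\inv'_{U\cup V}(\w)}.
\end{equation}
The number $4$ in {\rm(ii)} cannot be lowered.
\end{thm}

Our last theorem concerns one class. Part (a) contains Theorem~A, and for $S=U$ it is a form of the result of \cite{GP}. A \emph{tournament} is an irreflexive relation without ties.

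\begin{thm}\label{thm:single}
Fix a word $x_1\cdots x_n\in\R(\cc)$ containing every letter of $X$.

{\rm(a)} For any relations $U$ and $S$, the following are equivalent.
\begin{itemize}
\item[(i)] $\stat_{U,S\setminus U}$ and $\inv'_S$ are equidistributed on $\R(\cc)$.
\item[(ii)] They have the same mean and the same variance on $\R(\cc)$.
\item[(iii)] For $i\ne j$, $x_iUx_j$ implies $x_iSx_j$. For distinct $i,j,k$, if $(x_i,x_j)\in U$ and $(x_k,x_j)\notin U$, then $x_i\to x_k$ is an arc of $S$.
\end{itemize}

{\rm(b)} Let $U\cap V=\emptyset$ and let $U\cup V$ be a tournament. If $\stat_{U,V}$ is equidistributed with $\inv$ on $\R(\cc)$, then it is mahonian.
\end{thm}

Section~2 computes the variance of a maj-inv statistic. Sections~3 and~4 prove Theorem~\ref{thm:main}. Section~5 proves Theorems~\ref{thm:mah} and~\ref{thm:single}, and does not use Section~4. Section~6 gives new mahonian statistics and says what remains open.

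\section{The variance of a maj-inv statistic}

In this section $U\cap V=\emptyset$ and $S=U\cup V$. Arcs and ties refer to $S$ unless stated otherwise. Put
\[
u(x,y)=\chi(xUy),\quad v(x,y)=\chi(xVy),\quad a(x,y)=\chi(xSy)-\chi(ySx).
\]
A \emph{violation} is a triple $(x,y,z)$ of letters, not necessarily distinct, with
\[
(x,y)\in U,\qquad (z,y)\notin U,\qquad a(x,z)\ne1.
\]
Its \emph{weight} is $1-a(x,z)\in\{1,2\}$. For a multiset $\tau$ of three letters, let $e(\tau)$ be the total weight of the violations among the six orderings of its three members. Put $\delta_S(\tau)=2$ if the arcs on $\tau$ form a directed triangle, $\delta_S(\tau)=1$ if they form a directed path of length two whose ends are tied, and $\delta_S(\tau)=0$ otherwise. In particular $\delta_S(\tau)=0$ if $\tau$ has a repeated letter.

\begin{prop}\label{prop:var}
For a uniformly random word of $\R(\cc)$, we have $\E\stat_{U,V}=\E\inv'_S$ and
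\begin{align}
\Var\stat_{U,V}&=\Var\inv'_S+\frac13\sum_\tau e(\tau),\label{eq:var1}\\
\Var\inv'_S&=C-\frac13\sum_\tau\delta_S(\tau).\label{eq:var2}
\end{align}
Here $\tau$ runs over the $\binom n3$ triples of occurrences of letters in a fixed word of $\R(\cc)$, and $C$ depends only on $\cc$ and on the ties of $S$.
\end{prop}

\begin{proof}
Regard the $n$ occurrences as distinct letters, so that the word is a random permutation. For $x\ne y$ let $J_{xy}=\chi(x\text{ precedes }y)$. Let $M_{xy}=i$ if $x$ and $y$ are in positions $i$ and $i+1$, and $M_{xy}=0$ if $y$ does not directly follow $x$. Then $\maj'_U=\sum u(x,y)M_{xy}$ and $\inv'_U=\sum u(x,y)J_{xy}$. Since $\E M_{xy}=\E J_{xy}=\frac12$, the means agree.

For distinct $x,y,z,t$ we have the following table.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
f&xy&yx&xz&zy&yz&zx&zt\\\hline
\E M_{xy}M_f&\frac{2n-1}6&0&0&0&\frac13&\frac13&\frac14\\
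\E M_{xy}J_f&\frac12&0&\frac16&\frac13&\frac16&\frac13&\frac14\\
\E J_{xy}J_f&\frac12&0&\frac13&\frac13&\frac16&\frac16&\frac14
\end{array}
\]
It follows from the sums below, in which $1\le i,j\le n-1$:
\begin{gather*}
\sum_i i^2=\frac{n(n-1)(2n-1)}6,\qquad \sum_i i(i-1)=2\binom n3,\\
\sum_i i(n-i-1)=\binom n3,\qquad \sum_{|i-j|\ge2}ij=6\binom n4.
\end{gather*}
Expand the two second moments and subtract. With all sums over distinct $x,y,z$, and since $\sum u(x,y)u(y,z)=\sum u(x,y)u(z,x)$, we obtain
\[
\Var\stat_{U,V}-\Var\inv'_S=\frac13\sum u(x,y)\bigl(1-u(z,y)-a(x,z)\bigr).
\]
The sum $\sum u(x,y)u(z,y)a(x,z)$ vanishes by antisymmetry. We may thus replace the summand by $u(x,y)(1-u(z,y))(1-a(x,z))$, which gives \eqref{eq:var1}.

For an antisymmetric function $\alpha$, put $g_\alpha(\w)=\frac12\sum_{i<j}\alpha(x_i,x_j)$. Then $\E g_\alpha=0$, and the last row of the table gives
\begin{equation}\label{eq:g}
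\E g_\alpha^2=\frac14\sum_{\{x,y\}}\alpha(x,y)^2+\frac16\sum_x\sum_{\{y,z\}}\alpha(x,y)\alpha(x,z).
\end{equation}
Now $\inv'_S-g_a$ is constant on $\R(\cc)$. For $\alpha=a$, a triple $\tau$ contributes $1-2\delta_S(\tau)$ to the double sum if it carries at least two arcs, and $0$ otherwise. This proves \eqref{eq:var2}.
\end{proof}

Call $(U,V)$ \emph{tame} if $e(\tau)\le\delta_S(\tau)$ for every multiset $\tau$ of three letters. Call a letter $y$ \emph{looped} if $yUy$.

\begin{lem}\label{lem:tame}
Let $(U,V)$ be tame.
\begin{itemize}
\item[(a)] If $(x,y,z)$ is a violation, then $x,y,z$ are distinct and $x\to y\to z$. It is the only violation on $\tau=\{x,y,z\}$, and $e(\tau)=\delta_S(\tau)$.
\item[(b)] $U$ is transitive.
\item[(c)] If $xUy$ and $y$ is not looped, then $x\to y$. If $y$ is looped and $(x,y)\notin U$, then $y\to x$.
\item[(d)] If $x\to y$ and $x\to y'$ are $V$-arcs, then $(y,y')\notin U$.
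\end{itemize}
\end{lem}

\begin{proof}
(a) We have $\delta_S(\tau)\ge1-a(x,z)\ge1$, so the letters are distinct. If $a(x,z)=0$, the arcs form a directed path with middle letter $y$. If $a(x,z)=-1$, they form a directed triangle. As $xSy$, we get $x\to y\to z$ in both cases. The weight of the violation then equals $\delta_S(\tau)$, which leaves no room for another one.

(b) Suppose $xUy$, $yUz$ and $(x,z)\notin U$. Then $(y,z,x)$ is a violation, so $y\to z\to x$. But then $(x,y,z)$ is a second violation on the same letters.

(c) Otherwise $(x,y,y)$, respectively $(y,y,x)$, is a violation.

(d) Otherwise $(y,y',x)$ is a violation, and so $y'\to x$.
\end{proof}

\section{Proof of the `if' part of Theorem~\ref{thm:main}}

\subsection{A recurrence}
Put
\[
G(\cc)=\frac1{(q)_{|\cc|}}\sum_{\w\in\R(\cc)}q^{\stat_{U,V}(\w)},
\]
and $G(\cc)=0$ if $\cc$ has a negative entry. A \emph{walk} is a word $\omega=y_1\cdots y_k$, possibly empty, with $y_iUy_{i+1}$ for all $i<k$. For a walk $\omega\in\R(\cc_\omega)$ let
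\[
h(\omega,\cc)=\inv'_V(\omega)+\sum_{xVy}\bigl(c(x)-c_\omega(x)\bigr)\,c_\omega(y).
\]
The next lemma is a $q$-version of a classical inversion formula for words, see \cite{CSV}.

\begin{lem}\label{lem:rec}
For any relations $U$ and $V$,
\begin{equation}\label{eq:rec}
q^{|\cc|}G(\cc)=\sum_{\omega\text{ walk}}(-1)^{|\cc_\omega|}q^{h(\omega,\cc)}G(\cc-\cc_\omega).
\end{equation}
Together with $G(\mathbf 0)=1$, this recurrence determines $G$.
\end{lem}

\begin{proof}
Let $n\ge1$. The right side is a sum over the factorizations $\w=\w'\omega$ of the words of $\R(\cc)$, with $\omega$ a walk. Fix $\w=x_1\cdots x_n$, and let $\ell\ge1$ be the length of its longest suffix that is a walk. With $m_k=\maj'_U(x_1\cdots x_{n-k})$, the word $\w$ contributes
\[
q^{\inv'_V(\w)}\sum_{k=0}^{\ell}(-1)^k\frac{q^{m_k}}{(q)_{n-k}}.
\]
We have $m_{\ell-1}=m_\ell$, and $m_k=m_{k+1}+n-k-1$ for $k<\ell-1$. Since $1/(q)_i-1/(q)_{i-1}=q^i/(q)_i$, descending induction on $j\le\ell-1$ gives
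\[
\sum_{k=j}^{\ell}(-1)^{k-j}\frac{q^{m_k}}{(q)_{n-k}}=\frac{q^{m_j+n-j}}{(q)_{n-j}}.
\]
The case $j=0$ yields \eqref{eq:rec}. Finally, the empty walk contributes $G(\cc)$, and $q^n\ne1$, so the recurrence can be solved for $G(\cc)$.
\end{proof}

\subsection{Removing a block}
Assume now (iii). Let $B=B_1$ and $Y=X\setminus B=K\cup L$, where $K$ and $L$ are the letters of the first and second kind in (E2). Write $G_B$ and $G_Y$ for the functions $G$ of the alphabets $B$ and $Y$. The following step parallels the deletion of a simplicial vertex from an independence polynomial in \cite{RV}.

\begin{lem}\label{lem:peel}
We have $G(\cc)=G_B(\cc|_B)\,G_Y(\cc|_Y)$.
\end{lem}

\begin{proof}
We check that the product satisfies \eqref{eq:rec}. Let $m=|\cc|_B|$. In the recurrence for $G_Y$, let $\Sigma$ be the part of the right side that comes from the walks on $L$, the empty one included.

As $U$ is transitive, each letter of a walk is $U$-related to all the later ones. By (E2) and (E3), a walk therefore either lies on $B\cup L$, or contains exactly one letter of $K$ and no letter of $B$.

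Sending a walk on $B\cup L$ to its subwords on $B$ and on $L$ is a bijection onto the pairs of walks. Indeed, for $x\in B$ and $y\in L$ exactly one of $xUy$ and $yUx$ holds. This forces the order of $x$ and $y$, and two walks can always be merged by repeatedly taking the first letter that is $U$-related to the other first letter. The only pairs of $V$ between $B$ and $Y$ are those of $B\times K$, so $h$ is additive under this bijection. These walks thus contribute $q^mG_B(\cc|_B)\,\Sigma$.

For a walk with one letter of $K$, the exponent $h$ exceeds by $m$ its value computed in $Y$. These walks contribute $q^mG_B(\cc|_B)\bigl(q^{n-m}G_Y(\cc|_Y)-\Sigma\bigr)$. The total is $q^nG_B(\cc|_B)G_Y(\cc|_Y)$, as required.
\end{proof}

By induction, $G$ is the product of the functions $G_{B_i}$. On words over $B_i$ we have $\maj'_U=\inv'_U$ by (E1), since both count $j-1$ for each looped letter in position $j$. This proves \eqref{eq:prod}. Note that $T$ has played no role so far.

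The right side of \eqref{eq:prod} is also the generating function of $\inv'_{S^*}$. To see this, decompose a word into its pattern of blocks and its subwords on the blocks, and apply MacMahon's formula.

It remains to see that similar relations have equidistributed inversion numbers. The pairs of occurrences that are not joined by an arc contribute a constant on each class, and this constant is fixed by \eqref{eq:sym}. Reversing the arcs inside a module $M$ is compensated by reversing, in place, the subword formed by the letters of $M$. Hence (iii) implies (i).\qed

\section{Proof of the `only if' part of Theorem~\ref{thm:main}}

Clearly (i) implies (ii). Throughout this section we assume (ii), a condition inherited by every subalphabet.

\subsection{Words of length two and three}
On the classes of length two, $\stat_{U,V}(xy)=\chi(xUy)+\chi(xVy)$ and $\inv'_T\le1$. So $U\cap V=\emptyset$, and $S=U\cup V$ satisfies \eqref{eq:sym}. In particular $S$ and $T$ have the same ties. Proposition~\ref{prop:var} with $n=3$ now gives $e(\tau)=\delta_S(\tau)-\delta_T(\tau)$. Hence $(U,V)$ is tame, and by Lemma~\ref{lem:tame}(a),
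\begin{equation}\label{eq:delta}
\delta_T(\tau)=\begin{cases}0&\text{if $\tau$ carries a violation,}\\ \delta_S(\tau)&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Words of length four}
Reversal of words shows that the distribution of $\inv'_T$ on a class is symmetric about its mean. The same must hold for $\stat_{U,V}$ when $n=4$. We shall contradict this by means of the next lemma.

\begin{lem}\label{lem:skew}
Let $\alpha$ be an antisymmetric function on four letters $x,y,p,p'$ with
\[
\alpha(x,y)=0,\qquad \alpha(y,p)=\alpha(x,p')=1,\qquad \alpha(x,p),\ \alpha(y,p')\in\{0,-1\}.
\]
Let $M=\maj'_{\{(x,y)\}}$. The distribution of $M+g_\alpha$ on the permutations of these letters is not symmetric.
\end{lem}

\begin{proof}
Write $g=g_\alpha$, $\sigma=1+\alpha(x,p)$, $\sigma'=1+\alpha(y,p')$ and $\gamma=\alpha(p,p')$, so that $\sigma,\sigma'\in\{0,1\}$. The six words with $M\ne0$ are as follows.
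\[
\begin{array}{c|c|c}
\w&M&2g\\\hline
xypp',\ xyp'p&1&\sigma+\sigma'\pm\gamma\\
pxyp',\ p'xyp&2&\pm(\sigma'-\sigma+\gamma)\\
pp'xy,\ p'pxy&3&-\sigma-\sigma'\pm\gamma
\end{array}
\]
Thus $\E M=\frac12$, $\E(M-\frac12)^3=\frac32$ and $\E\, g(M-\frac12)^2=-\frac14(\sigma+\sigma')$. The table and \eqref{eq:g} also give
\begin{align*}
24\,\E\, g^2M&=3\sigma+3\sigma'+2\sigma\sigma'+3\gamma^2+2\gamma(\sigma'-\sigma),\\
12\,\E\, g^2&=4+\sigma+\sigma'+3\gamma^2+2\gamma(\sigma'-\sigma).
\end{align*}
As $\E g^3=0$, the third central moment of $M+g$ is
\[
\frac32-\frac{3(\sigma+\sigma')}4+\frac{\sigma+\sigma'+\sigma\sigma'-2}4=\frac{(2-\sigma)(2-\sigma')}4>0.\qedhere
\]
\end{proof}

\subsection{The case without loops}
For distinct letters, write $x\lt y$ if $x$ and $y$ are tied or $y\to x$ is a $V$-arc. Note that $x\lt y$ implies $a(x,y)\ne1$. Paths, circuits and strong components refer to this digraph, and a circuit may repeat letters.

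\begin{lem}\label{lem:strong}
If no letter is looped, then no pair of $U$ lies inside a strong component.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:tame}(b) and (c), $U$ is a strict order and all its pairs are arcs. So distinct letters are incomparable exactly when they are joined by $\lt$ in at least one direction. We first prove three facts. The first says that the digraph is locally in-semicomplete, a class related to the in-tournaments of \cite{BHP}.

\smallskip
(F1) \emph{If $x\lt z$ and $y\lt z$, then $x$ and $y$ are not comparable.}
If $xUy$, then $(x,y,z)$ is a violation. So $y\to z$, contrary to $y\lt z$.

\smallskip
(F2) \emph{There is no circuit $x\lt p\lt y\lt p'\lt x$ with $xUy$.}
In such a circuit, (F1) excludes $y\lt p$ and $x\lt p'$. So $y\to p$ and $x\to p'$ are $V$-arcs, and $p\ne p'$.

If $p$ and $p'$ are incomparable, then on the permutations of the four letters $\stat_{U,V}$ equals $M+g_\alpha$ plus a constant, where $\alpha(s,t)=v(s,t)-v(t,s)$. This contradicts Lemma~\ref{lem:skew}.

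If they are comparable, (F1) shows that $p'\to y$ and $p\to x$ are $V$-arcs too. Then $V$ contains a directed cycle, so $\stat_{U,V}\ge1$ on these permutations. The mean is $3$, and one of the words $pp'xy$, $p'pxy$ has value $6$. Again the distribution is not symmetric.

\smallskip
(F3) \emph{If $y_0\lt\cdots\lt y_m$ is a shortest path between two comparable letters, then $y_m$ is comparable with each of $y_0,\dots,y_{m-2}$.}
Otherwise, let $i\le m-2$ be least with $y_i$ and $y_m$ incomparable. Then $i\ge1$, and $y_m\lt y_i$ because the path is shortest. By (F1), $y_{i-1}$ and $y_m$ are incomparable, a contradiction.

\smallskip
Suppose that the lemma fails. By (F3) there is a circuit $z_0\lt z_1\lt\cdots\lt z_\ell=z_0$ with $z_0$ and $z_2$ comparable. Choose one with $\ell$ minimal. Then $\ell\ge5$ by (F2), and $z_0$ is comparable with $z_2,\dots,z_{\ell-2}$ by (F3). In particular $z_1\ne z_3$. The edge $z_3\lt z_1$ would contradict (F1), and the edge $z_1\lt z_3$ would contradict minimality. So $z_1$ and $z_3$ are comparable, and the argument applies to the circuit started at $z_1$. Continuing, each $z_i$ is comparable with $z_{i+2},\dots,z_{i+\ell-2}$, the indices being taken modulo $\ell$.

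We have found an induced cycle of length at least five in an incomparability graph. This is known to be impossible \cite{Gal}, for the following reason. Consecutive letters among $z_{i+2},\dots,z_{i+\ell-2}$ are incomparable, so $z_i$ is above all of them or below all of them. Comparable letters of the circuit are of opposite types. But $z_0,z_2,z_4$ are pairwise comparable if $\ell\ge6$, and $z_0,z_2,z_4,z_1,z_3$ form an odd cycle of comparabilities if $\ell=5$.
\end{proof}

\subsection{Removable sets}
A nonempty set $B$ is \emph{removable} if every $y\notin B$ is of one of the two kinds in (E2) with respect to $B$. A set is \emph{closed} if no edge $\lt$ leaves it.

\begin{lem}\label{lem:closed}
A minimal nonempty closed set $B$ without looped letters is removable.
\end{lem}

\begin{proof}
Let $y\notin B$. As $B$ is closed, each $x\in B$ sends a $V$-arc to $y$ or is joined to $y$ by a $U$-arc. By minimality, it suffices to show that the letters of the second sort form a closed set. Suppose that $x$ is one of them, that $x\lt x'$, and that $x'\to y$ is a $V$-arc.

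If $xUy$, then $(x,y,x')$ is a violation, so $y\to x'$, which is false. Suppose $yUx$. We have $(x',x)\notin U$, since otherwise $x'\to x$ would be a $U$-arc by Lemma~\ref{lem:tame}(c). So $(y,x,x')$ is a violation and $x\to x'$, contrary to $x\lt x'$.
\end{proof}

To deal with loops we use the following operation. Suppose that on some subalphabet every letter $x$ satisfies $xUy$. Moving all these pairs $(x,y)$ from $U$ to $V$ changes neither $S$ nor the statistic on that subalphabet. So (ii) is preserved. We call this \emph{converting}~$y$.

\begin{lem}\label{lem:key}
If $U$ is not flat on $X$, there is a removable set $B\ne X$.
\end{lem}

\begin{proof}
If no letter is looped, then $U\ne\emptyset$. By Lemma~\ref{lem:strong} a minimal nonempty closed set is proper, and Lemma~\ref{lem:closed} applies.

Assume that there are looped letters. By Lemma~\ref{lem:tame}(c), any two of them are $U$-related in at least one direction. By transitivity we can choose a looped letter $z$ that is $U$-related to all looped letters. Let $P=\{x:xUz\}$, and let $\Lambda$ be the set of looped letters in $P$. The letters of $\Lambda$ are pairwise tied, and each of them could serve as $z$, with the same set $P$. Let $A$ be the set of letters from which $\Lambda$ can be reached by a path inside $P$. Thus $\Lambda\subseteq A$, and no edge goes from $P\setminus A$ to $A$.

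On the alphabet $P$, convert all the letters of $\Lambda$. No looped letter remains, no edge is lost, and each letter of $\Lambda$ now has an edge to every other letter. So $A$ becomes strongly connected. By Lemma~\ref{lem:strong}, the original relation satisfies
\begin{equation}\label{eq:A}
U\cap(A\times A)=A\times\Lambda.
\end{equation}
In particular $U$ is flat on $A$, and $A\ne X$. We return to the original pair. Let $N$ be the set of letters reachable from $A$ by a path inside $P$.

\smallskip
\emph{Claim. Let $d\notin P$. All letters of $A$ send arcs to $d$, and these are all $U$-arcs or all $V$-arcs. Moreover, no $y\in N$ satisfies $y\lt d$.}
\smallskip

The claim implies the lemma. Indeed, it shows that $N$ is closed. If $N\ne A$, then $N\setminus A$ is closed and has no looped letter, so Lemma~\ref{lem:closed} applies to a minimal closed subset of it. If $N=A$, there is no edge in either direction between $A$ and $P\setminus A$. All these pairs are then $U$-arcs, and $A$ is removable.

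We prove the claim in the alphabet $P\cup\{d\}$. By transitivity, no $x\in P$ satisfies $dUx$. By Lemma~\ref{lem:tame}(c), each letter of $\Lambda$ sends an arc to $d$. If $zUd$, then $xUd$ for all $x\in P$. When $d$ is not looped, all these pairs are $U$-arcs and the claim holds. When $d$ is looped, we do have $zUd$, and we convert $d$. This changes neither the arcs nor the edges $y\lt d$. We may therefore assume that $d$ is not looped and that the arcs from $\Lambda$ to $d$ are $V$-arcs.

\smallskip
\emph{Step 1: every letter of $A$ sends a $V$-arc to $d$.}
Suppose that $t\in A$ and $t\lt d$. Then $t\notin\Lambda$. A path in $A$ from $t$ first enters $\Lambda$ by an edge that we may write $p\lt z$. Since $pUz$, the letters $p$ and $z$ are tied. We apply Lemma~\ref{lem:tame} to this situation.
\begin{itemize}
\item $(t,z,d)$ is a violation, so $t\to z$. In particular $t\ne p$.
\item $(p,z,d)$ is not a violation, since $p,z$ are tied. So $p\to d$.
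\item $(p,d)\notin U$, for otherwise the violation $(p,d,z)$ would give $d\to z$.
\item $(t,d)\notin U$, since $t\lt d$ and $d$ is not looped.
\end{itemize}
With \eqref{eq:A}, the relation $U$ on the four letters $d,z,t,p$ is therefore $\{z,t,p\}\times\{z\}$. On their permutations,
\[
\stat_{U,V}=\inv'_{S\cup\{(d,z)\}}-\maj'_{\{(d,z)\}}.
\]
Up to a constant, $-\stat_{U,V}$ is thus $\maj'_{\{(d,z)\}}+g_\alpha$, where $\alpha(d,z)=0$ and $\alpha=-a$ on the other pairs. We have $\alpha(z,t)=\alpha(d,p)=1$, $\alpha(d,t)\in\{0,-1\}$ and $\alpha(z,p)=0$. This contradicts Lemma~\ref{lem:skew}, with $(d,z,t,p)$ in place of $(x,y,p,p')$.

Hence every letter of $A$ sends an arc to $d$. If one of these were a $U$-arc, a path to $\Lambda$ would contain an edge $x\lt x'$ with $xUd$ and $(x',d)\notin U$. The violation $(x,d,x')$ would then give $d\to x'$, which is false.

\smallskip
\emph{Step 2: no $y\in N\setminus A$ satisfies $y\lt d$.}
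Otherwise Step~1 gives a circuit
\[
t\lt y_1\lt\cdots\lt y_j=y\lt d\lt t,\qquad t\in A,\quad y_1,\dots,y_j\in P\setminus A.
\]
The letters $t$ and $y_1$ are not tied, as $y_1\notin A$. So $y_1\to t$ is a $V$-arc, and $t\notin\Lambda$. The circuit thus has no looped letter, and by Lemma~\ref{lem:strong} it contains no pair of $U$. Since $y\lt t$ fails, $y\to t\to d$, while $a(y,d)\ne1$. On the other hand $(y,z,d)$ is a violation. By \eqref{eq:delta},
\begin{equation}\label{eq:contra}
\delta_T(\{t,y,d\})>0,\qquad\delta_T(\{z,y,d\})=0.
\end{equation}
We show that, for $o\in\{y,d\}$, the arcs of $T$ joining $o$ to $t$ and to $z$ have the same direction. This contradicts \eqref{eq:contra}.

The letter $o$ is tied with no letter of $A$. Moreover $\delta_T(\{x,x',o\})=0$ for all distinct $x,x'\in A$. For $o=d$ this holds because $\delta_S$ vanishes, by Step~1. For $o=y$, if $\delta_S>0$ we may assume $x\to y\to x'$ and $a(x,x')\ne1$. Here $x\to y$ is a $U$-arc, because $y\lt x$ fails. So $(x,y,x')$ is a violation, and \eqref{eq:delta} applies.

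Let $A^+$ be the set of letters of $A$ that send an arc of $T$ to $o$, and let $A^-=A\setminus A^+$. By the last paragraph, every pair of $A^+\times A^-$ is an arc of $T$. So each tie in $A$, and each triple in $A$ with $\delta_T>0$, lies within $A^+$ or within $A^-$. By \eqref{eq:A} there is no violation in $A$, so $\delta_T=\delta_S$ there.

By the definition of $A$, there is a sequence $t=t_0,\dots,t_k=z$ in $A$ with $a(t_i,t_{i+1})\ne1$ for all $i$. Take a shortest one. If $k=1$, then $t$ and $z$ are tied, since $tUz$. If $k\ge2$, then $t_i\to t_{i+2}$ for all $i\le k-2$. So either both steps from $t_i$ to $t_{i+2}$ are ties, or $\delta_S(\{t_i,t_{i+1},t_{i+2}\})>0$. In every case $t$ and $z$ lie in the same one of $A^+$ and $A^-$. This proves the claim.
\end{proof}

\subsection{End of the proof}
We build a partition satisfying (E1) and (E2) by induction on $|X|$. If $U$ is flat, one block will do. Otherwise take $B$ from Lemma~\ref{lem:key}, and follow a partition of $B$ by a partition of $X\setminus B$. Lemma~\ref{lem:tame} supplies (E3) and the transitivity of $U$.

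By Section~3, $\inv'_{S^*}$ is equidistributed with $\stat_{U,V}$, and hence with $\inv'_T$ for $n\le4$. Apply Section~4.1 to the triple $(\emptyset,S^*,T)$. It shows that $S^*$ and $T$ satisfy \eqref{eq:sym} and that $\delta_{S^*}=\delta_T$. So their arcs are two orientations of one graph, and on any three letters these orientations are isomorphic up to reversing all arcs. We conclude with the following result.

\medskip
\noindent\textbf{Theorem B} (Boussa\"iri, Ille, Lopez and Thomass\'e \cite{BILT}; in this form \cite[Proposition 3.1]{BC}). \emph{Suppose that two orientations of a finite simple graph are, on every set of three vertices, isomorphic up to reversing all arcs. Then one is obtained from the other by repeatedly reversing all the arcs inside a module.}
\medskip

Thus $S^*$ is similar to $T$, and (iii) holds.

Finally, take $U=\{(1,3),(2,4)\}$ and $V=\{(1,2),(2,3),(3,4),(4,1)\}$. On any three letters, $V$ is a directed path, and its order gives an elimination partition into singletons. By \eqref{eq:prod}, $\stat_{U,V}$ is equidistributed with $\inv$ on all classes with $n\le3$. But it is positive on every permutation of $1234$. So the number $4$ cannot be lowered.\qed

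\section{Mahonian maj-inv statistics and single classes}

\begin{proof}[Proof of Theorems~\ref{thm:mah} and~\ref{thm:single}{\rm(b)}]
Let $(U,V)$ be as in Theorem~\ref{thm:mah}. The perfect elimination ordering is an elimination partition into singletons, and $U\cup V$ is irreflexive. By \eqref{eq:prod}, $\stat_{U,V}$ is mahonian.

Conversely, if $\stat_{U,V}$ is mahonian, the classes of length two show that $U\cap V=\emptyset$ and that $S=U\cup V$ is a tournament. So it suffices to derive the structure in Theorem~\ref{thm:mah} from the hypotheses of Theorem~\ref{thm:single}(b).

Some word containing every letter has $\stat_{U,V}=0$, so $V$ has no directed cycle. Comparing variances with $\inv$, Proposition~\ref{prop:var} gives
\[
\sum_\tau\bigl(e(\tau)-\delta_S(\tau)\bigr)=0.
\]
Every term is nonnegative. Indeed, if $\delta_S(\tau)>0$, then $\tau$ is a directed triangle $x\to y\to z\to x$, and one of its arcs, say $x\to y$, is a $U$-arc. Then $(x,y,z)$ is a violation of weight~$2$. So $e=\delta_S$ on all triples of distinct letters. As $S$ is a tournament, no violation has a repeated letter. Hence $(U,V)$ is tame.

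By Lemma~\ref{lem:tame}(b), $U$ is a strict order, and $V$ is an acyclic orientation of its incomparability graph. List the letters so that all $V$-arcs point forward. By Lemma~\ref{lem:tame}(d), this is a perfect elimination ordering.

By Fishburn's theorem \cite{Fi}, a finite order is an interval order if and only if its incomparability graph has no induced $4$-cycle. Such a cycle rules out a perfect elimination ordering, because its first vertex has two nonadjacent later neighbours. For an interval order, list the intervals by increasing right endpoint. The later neighbours of an interval all contain its right endpoint, so this is a perfect elimination ordering.

Lastly, $\stat_{U,V}(xy)=\chi(xSy)$. For an arc $x\to y$, the value $\stat_{U,V}(xyy)$ is $1$ for a $U$-arc and $2$ for a $V$-arc. So the statistic determines $(U,V)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}{\rm(a)}]
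As in Section~2, regard the occurrences as distinct letters and discard the loops. Put $V=S\setminus U$. Clearly (i) implies (ii). The two means are $\frac12|U\cup S|$ and $\frac12|S|$, so (ii) gives $U\subseteq S$. By \eqref{eq:var1}, it also excludes violations on three distinct letters. This is (iii).

Assume (iii). We prove by induction on $n$ that, for each $y$, the two statistics are equidistributed on the permutations ending with $y$. The argument is a variant of Foata's \cite{Fo}, which is also used in \cite{K}. Let $n\ge2$. Let $P$ be the set of $x\ne y$ with $xUy$, and let $Q$ be the set of the other $x\ne y$. By (iii), every pair of $P\times Q$ is an arc. Let $\nu$ be the number of $x$ with $xVy$. For a permutation $\w$ of $P\cup Q$,
\begin{align*}
\stat_{U,V}(\w y)&=\stat_{U,V}(\w)+(n-1)\chi(\w\text{ ends in }P)+\nu,\\
\inv'_S(\w y)&=\inv'_S(\w)+|P|+\nu.
\end{align*}
By induction, we may replace $\stat_{U,V}(\w)$ by $\inv'_S(\w)$ in the first line without changing its distribution.

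Encode $\w$ by its subwords on $P$ and $Q$ and its pattern of $P$'s and $Q$'s. Let $\rho$ keep the subwords and move the last symbol of the pattern to the front. This bijection raises $\inv'_S$ by $|Q|$ if $\w$ ends in $P$, and lowers it by $|P|$ otherwise. Hence
\[
\inv'_S(\rho(\w)y)=\inv'_S(\w)+(n-1)\chi(\w\text{ ends in }P)+\nu,
\]
which completes the induction.
\end{proof}

\section{Applications and remaining questions}

\begin{prop}
For all $k\ge1$ and $m\in[r]$, the following two statistics are mahonian:
\begin{align*}
&\sum_{i=1}^{n-1}i\,\chi(x_{i+1}\ge x_i+k)+\sum_{i<j}\chi(0<x_i-x_j<k),\\
&\sum_{i=1}^{n-1}i\,\chi(x_i\ge x_{i+1}+2)+\sum_{i<j}\chi\bigl(|x_i-x_j|=1,\ |x_j-m|<|x_i-m|\bigr).
\end{align*}
The first is not on Kasraoui's list when $2\le k<r$, and the second is not when $m\ge3$.
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:mah}. For the first statistic, use the ordering $r,\dots,1$. For the second, the incomparability graph is a path, and we list its vertices by decreasing distance from $m$. In the stated ranges, $U\cup V$ contains the triangle $1\to k+1\to k\to1$, respectively $1\to2\to3\to1$.
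\end{proof}

\begin{exam}
(a) There are $19$ strict orders on three letters. The incomparability graph is a triangle for one of them. It is a path, a single edge, or edgeless for six each. These graphs have $6$, $3$, $2$ and $1$ admissible orientations. So there are $6+18+12+6=42$ mahonian maj-inv statistics, against $36$ in \cite{K}.

(b) For $U=\{(1,2)\}$ and $V=\{(2,3)\}$, the partition $(\{2\},\{1,3\})$ is an elimination partition. The generating function of $\stat_{U,V}$ is therefore
\[
{n\brack c(2),\,c(1)+c(3)}_q\binom{c(1)+c(3)}{c(1)},
\]
although $U\cup V$ is not a $\kappa$-extension of $U$.
\end{exam}

For an order $P$ on $[r]$ with incomparability graph $\Gamma$, Shareshian and Wachs \cite[Section 9]{SW} study the permutation statistic $\maj_P+\inv_\Gamma$ through the chromatic quasisymmetric function of $\Gamma$. It is $\stat_{P,V}$, where $V$ orients each edge of $\Gamma$ from the larger letter to the smaller. Theorems~\ref{thm:mah} and~\ref{thm:single}(b) give at once the following.

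\begin{cor}
The statistic $\maj_P+\inv_\Gamma$ is equidistributed with $\inv$ on the permutations of $[r]$ if and only if $r,r-1,\dots,1$ is a perfect elimination ordering of $\Gamma$.
\end{cor}

\begin{rmk}
The hypothesis on $U\cup V$ in Theorem~\ref{thm:single}(b) cannot be dropped. For $r\ge3$, take $V=\emptyset$ and
\[
U=\{(1,2),(2,1),(2,3)\}\cup\{(x,y):x\ge4,\ x>y\}.
\]
On $123,132,213,231,312,321$ the statistic $\maj'_U$ takes the values $3,0,1,1,2,2$. For $m\ge4$, inserting $m$ into a permutation of $[m-1]$ acts on $U$-descents as it does on ordinary descents. So the $m$ insertions raise $\maj'_U$ by $0,1,\dots,m-1$ in some order \cite{Car}. Hence $\maj'_U$ is equidistributed with $\inv$ on the permutations of $[r]$. It is not mahonian, as the class of $12$ shows.

We do not know whether such exceptions exist on a class in which every letter occurs at least twice. We also leave open the comparison of two arbitrary maj-inv statistics.
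\end{rmk}

\end{document}
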